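\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\begin{document}

\title[Volume near focus-focus singularities]{A note on volume near focus-focus
singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{integrable Hamiltonian system, focus-focus singularity, affine structure,
monodromy.}
\subjclass[2020]{37J35, 53D20, 70H06}

\begin{abstract}
We give a short proof of Zung's description of the affine structure, and hence of the
monodromy, near a singular leaf with $n$ focus-focus points. Both are read off from
the Liouville volume of $n$ small balls. Neither a normal form of the system nor the
topology of the leaf is needed.
\end{abstract}
\maketitle

\section{Introduction}

Action variables define an integral affine structure on the space of Liouville tori
of an integrable system, and its monodromy is an obstruction to choosing these
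variables globally \cite{Duistermaat}. Zung \cite{Zung1} determined this structure
near a leaf with $n$ focus-focus points: it is that of a plane from which an angle has
been removed, and the monodromy is a shear by $n$. In this note we prove his result
(Proposition \ref{prop:main} and Corollary \ref{cor:monodromy}) for smooth systems
with two degrees of freedom and for every $n$, using only the Arnold-Liouville and
equivariant Darboux theorems.

The reason for the result is as follows. One action variable $J$ is smooth near the
leaf, and the other is obtained by integrating the Liouville volume along the levels
of $J$. Away from the singular points this integral is smooth. A small ball of
capacity $2\pi\varepsilon$ around a singular point adds
$\frac12(\varepsilon-|J|)$ to it. The $n$ corners of these functions make up the
missing angle, and their small height shows that the action is continuous at the
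vertex.

The closest earlier proof is in Zung's second note \cite{Zung2}. We take from it the
way of spreading a period over a neighborhood of the leaf (Section
\ref{section:action}), and the idea that the angle is the corner of a volume function.
That proof also needs the decomposition of the leaf into cylinders, a compactification
by integrable surgery, and the Duistermaat-Heckman formula. Here the first is replaced
by one application of the inverse function theorem, and the other two by one integral
in polar coordinates. Other proofs are discussed in Section \ref{section:remarks}.

\section{Local structure}

Let ${\bf F}=(F_1,F_2):(M^4,\omega)\to{\mathbb R}^2$ be a smooth map with Poisson
commuting components and compact level sets. A {\it leaf} is a connected component of
a level set, and the {\it orbit space} is the space of leaves. For a covector
$\xi=(\xi_1,\xi_2)$, let $\varphi_\xi$ be the time-$2\pi$ map of
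$\xi_1X_{F_1}+\xi_2X_{F_2}$. These maps form an action of ${\mathbb R}^2$. We call
$\xi$ a {\it period} at $x$ if $\varphi_\xi(x)=x$, and we normalize the Liouville
measure as $\mu=\omega^2/8\pi^2$. The two classical theorems that we use are the
following.

\smallskip
{\it Arnold-Liouville theorem} (see \cite{Duistermaat}). A leaf $T$ without singular
points is a torus. It has a neighborhood $T\times B$ on which ${\bf F}$ is the
projection to a disk $B$, and on which $\omega=\sum dI_k\wedge d\theta_k$, where
$I_1,I_2$ are coordinates on $B$ and $\theta_1,\theta_2$ are angles modulo $2\pi$.

\smallskip
Thus the periods on these tori form the lattice ${\mathbb Z}\,dI_1+{\mathbb Z}\,dI_2$,
and ${\bf F}$ pushes $\mu$ forward to $|dI_1\wedge dI_2|$. The integral affine charts
of the orbit space are the pairs of functions whose differentials form a basis of this
lattice.

\smallskip
{\it Equivariant Darboux theorem} (see \cite{GS}). Near a fixed point, a Hamiltonian
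circle action is symplectically conjugate to its linearization. In particular, its
Hamiltonian is a constant plus its quadratic part in suitable symplectic coordinates.

\smallskip
A point $m$ is a {\it focus-focus point} if, after a linear change of ${\bf F}$, there
are symplectic coordinates $v=(x_1,y_1,x_2,y_2)$ centered at $m$ in which
$$
{\bf F}={\bf F}(m)+Q+O(|v|^3),\qquad
Q=(Q_1,Q_2)=(x_1y_1+x_2y_2,\ x_1y_2-x_2y_1).
$$
The map $Q$ has rank 2 outside the origin, and the flow of $Q_2$ is a rotation of
period $2\pi$. We first show that this period survives in the nonlinear system.

\begin{prop}
\label{prop:local}
Let $m$ be a focus-focus point on a leaf $N$, with ${\bf F}(m)=0$. Then $m$ is an
isolated singular point. Moreover, on some disk $D$ around $0$ there are a smooth
section $\sigma$ of ${\bf F}$ with $\sigma(0)\in N$, and a smooth nowhere vanishing
1-form $\tau$, such that $\tau(c)$ is a period at $\sigma(c)$ for all $c\in D$.
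\end{prop}

{\it Proof}. Put ${\bf F}^\varepsilon(v)=\varepsilon^{-2}{\bf F}(\varepsilon v)$ and
${\bf F}^0=Q$. This is smooth in $(\varepsilon,v)$ for $|v|<2$ and small
$|\varepsilon|$, and the dilation $v\mapsto\varepsilon v$ carries the flows
$\varphi^\varepsilon$ of ${\bf F}^\varepsilon$ to those of ${\bf F}$. For all small
$\varepsilon$ the map ${\bf F}^\varepsilon$ has rank 2 on the unit sphere, so $m$ is
an isolated singular point.

The point $e=(1,0,0,0)$ is a regular point of $Q$ with $Q(e)=0$. Hence
${\bf F}^\varepsilon$ has a local section $\sigma^\varepsilon(c)$, smooth in
$(\varepsilon,c)$ near $(0,0)$, with $\sigma^0(0)=e$. The fields $X_{Q_1},X_{Q_2}$
span the kernel of $dQ$ at $e$, so
$(\varepsilon,c,\xi)\mapsto(\varepsilon,\varphi^\varepsilon_\xi\sigma^\varepsilon(c))$
is a local diffeomorphism at the origin. Since $\varphi^0_{(0,1)}e=e$ and the flows
preserve ${\bf F}^\varepsilon$, we get
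$$
\varphi^\varepsilon_{(0,1)}\sigma^\varepsilon(c)
=\varphi^\varepsilon_{\xi(\varepsilon,c)}\sigma^\varepsilon(c)
$$
with $\xi(\varepsilon,c)$ smooth and $\xi(0,0)=0$. Fix a small $\varepsilon>0$, and
take $\sigma(c)=\varepsilon\sigma^\varepsilon(c/\varepsilon^2)$ and
$\tau(c)=(0,1)-\xi(\varepsilon,c/\varepsilon^2)$. The path $t\sigma^t(0)$,
$0\le t\le\varepsilon$, joins $m$ to $\sigma(0)$ in ${\bf F}^{-1}(0)$, so
$\sigma(0)\in N$. $\square$

\section{The ${\bf S}^1$ action}
\label{section:action}

From now on $N\subset{\bf F}^{-1}(0)$ is a leaf whose singular points are $n\ge1$
focus-focus points $m_1,\dots,m_n$. In the language of \cite{Zung1}, it is a
{\it topologically stable} focus-focus leaf.

\begin{prop}
\label{prop:action}
There are coordinates $(h,j)$ centered at $0\in{\mathbb R}^2$, an open rectangle $D$
centered at $0$ in these coordinates, and an open union of leaves $U\supset N$, with
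the following properties. Write $H=h\circ{\bf F}$ and $J=j\circ{\bf F}$. \\
i) The map ${\bf F}:U\to D$ is proper. Its fiber over $0$ is $N$, and every other
fiber is one Liouville torus. Thus $D$ is the orbit space of $U$. \\
ii) The form $dj$ is a primitive period on each of these tori. \\
iii) There are symplectic coordinates centered at each $m_i$ in which
$$
J=r-s,\qquad r=\tfrac12(p_1^2+q_1^2),\quad s=\tfrac12(p_2^2+q_2^2).
$$
\end{prop}

{\it Proof}. Take $D,\sigma,\tau$ from Proposition \ref{prop:local} at $m_1$. The
$m_i$ are isolated singular points, and $N$ is a component of the compact set
${\bf F}^{-1}(0)$. So $N$ has a relatively compact open neighborhood $W$ which
contains no other singular point and whose boundary misses ${\bf F}^{-1}(0)$. Shrink
$D$ until it misses ${\bf F}(\partial W)$, and let $U$ be the component of
${\bf F}^{-1}(D)$ containing $N$. Then $\sigma(D)\subset U\subset W$, and
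${\bf F}:U\to D$ is proper.

The set $U\setminus N$ consists of Liouville tori. It is connected, because $N$ is a
surface outside finitely many points. An Arnold-Liouville neighborhood $T\times B$ in
it is open and closed in ${\bf F}^{-1}(B)$, so it either contains $\sigma(B)$ or is
disjoint from it. Hence the condition that $\sigma({\bf F}(x))$ lies on the torus
through $x$ is locally constant in $x\in U\setminus N$. It holds at $x=\sigma(c)$ for
$c\ne0$, so it holds everywhere. As $\sigma(0)\in N$, this gives i).

On $D\setminus\{0\}$ the form $\tau$ is a continuous section of the period lattice,
so locally it is a constant integer combination of $dI_1,dI_2$. Therefore $\tau$ is
closed on $D$, and the greatest common divisor $k$ of its two coefficients is constant
on $D\setminus\{0\}$. Define $j$ by $\tau=k\,dj$ and $j(0)=0$. This gives ii). Since
$dj(0)\neq0$, we can complete $j$ to coordinates $(h,j)$, and shrink $D$ to a
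rectangle and $U$ to its preimage.

The flow of $J$ is $2\pi$-periodic on $U\setminus N$, hence on $U$ by continuity. At
$m_i$ the quadratic part of $J$ is $aQ_1+bQ_2$ with $(a,b)\ne(0,0)$, and the
linearized field has eigenvalues $\pm a\pm b\sqrt{-1}$. Periodicity forces $a=0$ and
$b\in{\mathbb Z}\setminus\{0\}$. Now $Q_2=r-s$ in the symplectic coordinates
$$
(p_1,q_1,p_2,q_2)=\tfrac1{\sqrt2}\,(x_1+y_2,\ y_1-x_2,\ x_1-y_2,\ y_1+x_2),
$$
so by the equivariant Darboux theorem we may assume that $J=b(r-s)$ near $m_i$. Then
$dj/b$ is a period on the tori passing near $m_i$, and $b=\pm1$ by ii). Exchanging the
two coordinate planes if necessary, we get iii). $\square$

\section{Volume and monodromy}
\label{section:volume}

Let $C_n$ be the plane ${\mathbb R}^2=\{(x,y)\}$ with the angle
$\{y>0,\ -ny<x<0\}$ removed and its two sides identified by the shear
$A(x,y)=(x+ny,y)$. Outside its vertex, $C_n$ inherits an integral affine structure
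from the plane. The following is Proposition 3 of \cite{Zung1}.

\begin{prop}
\label{prop:main}
Let $N$ be a topologically stable focus-focus leaf with $n$ singular points. There is
a homeomorphism from a neighborhood of $N$ in the orbit space onto a neighborhood of
the vertex of $C_n$, which takes $N$ to the vertex and is an isomorphism of integral
affine structures elsewhere.
\end{prop}

For the proof, cut $D$ along the ray $\ell=\{h\ge0,\ j=0\}$. The rest is simply
connected and $dj$ is primitive, so there is a function $I$ on $D\setminus\ell$ such
that $dI,dj$ is a basis of the period lattice. We choose its sign so that
$\partial_hI>0$. Then
\begin{equation}
\label{eq:density}
{\bf F}_*(\mu|_U)=\partial_hI\;dh\,dj\qquad\text{on }D\setminus\ell.
\end{equation}

\begin{lem}
\label{lem:corner}
The function $I$ extends continuously to $D$, and $I+\frac n2|j|$ is smooth near every
point of $\ell\setminus\{0\}$.
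\end{lem}

{\it Proof}. Let $\delta>0$ be small. Choose $0<\varepsilon\le\delta$ so that the $n$
balls $\{r+s\le\varepsilon\}$ lie in the charts of Proposition \ref{prop:action} iii),
are disjoint, and satisfy $|H|<\delta$. Take a smooth function
$\beta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\varepsilon/2]$ and to $0$ on
$[\varepsilon,\infty)$. Let $\chi$ be the function on $U$ equal to $\beta(r+s)$ on the
balls and to $0$ elsewhere.

Denote by $\rho_0$ and $\rho_1$ the densities of ${\bf F}_*((1-\chi)\mu)$ and
${\bf F}_*(\chi\mu)$ with respect to $dh\,dj$. They are integrals over the fibers of a
proper map, so they are smooth on $D\setminus\{0\}$. Moreover $\rho_0$ is smooth on
the whole of $D$, because the support of $1-\chi$ contains no singular point. By
(\ref{eq:density}), for $j\ne0$ we have
\begin{equation}
\label{eq:split}
I(h,j)=S_\delta(h,j)+\int_{-\delta}^h\rho_1(u,j)\,du,
\end{equation}
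where $S_\delta(h,j)=I(-\delta,j)+\int_{-\delta}^h\rho_0(u,j)\,du$ is smooth on $D$.

The density $\rho_1$ is nonnegative and vanishes for $|h|\ge\delta$. Its total
integral in $h$ is the density of $J_*(\chi\mu)$, which does not involve $H$. In each
ball, integrating out the two polar angles turns $\mu$ into $dr\,ds$. In the variables
$j=r-s$ and $t=r+s$ this is $\frac12\,dt\,dj$ on $\{t\ge|j|\}$. Hence
\begin{equation}
\label{eq:ball}
\int_{-\delta}^{\delta}\rho_1(u,j)\,du=\frac n2\int_{|j|}^\infty\beta(t)\,dt
\qquad(j\ne0).
\end{equation}

The right side of (\ref{eq:ball}) is at most $n\delta/2$, so
$|I-S_\delta|\le n\delta/2$ on the dense set $\{j\ne0\}$. As $\delta\to0$, the
functions $S_\delta$ therefore converge uniformly on $D$ to a continuous extension of
$I$. For $|j|<\varepsilon/2$ the right side of (\ref{eq:ball}) is a constant minus
$\frac n2|j|$. So by (\ref{eq:split}) the function $I+\frac n2|j|-S_\delta$ is
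constant on $\{h>\delta,\ |j|<\varepsilon/2\}$. Since $\delta$ is arbitrarily small,
the lemma follows. $\square$

\vspace{0.3cm}
{\it Proof of Proposition \ref{prop:main}}. Normalize $I(0)=0$, and put
$I'=I+n\max(j,0)$. By the lemma, $I'$ is smooth near $\ell\setminus\{0\}$. The forms
$dI',dj$ are a basis of the period lattice on both sides of the ray, hence also on the
ray by continuity. So the affine structure is given by
\begin{equation}
\label{eq:atlas}
(I,j)\ \text{ off }\ell,\qquad
(I+n\max(j,0),\,j)\ \text{ near }\ell\setminus\{0\}.
\end{equation}
In particular $\partial_hI>0$ on all of $D\setminus\{0\}$. Thus $I$ is continuous and
strictly increasing on each segment $\{j={\rm const}\}$, and $(I,j)$ is a
homeomorphism of $D$ onto a neighborhood of the origin in ${\mathbb R}^2$. Under it,
$\ell$ is the preimage of the half-axis $L=\{x\ge0,\ y=0\}$.

Now close the gap in $C_n$ by applying $A^{-1}$ to the quadrant $\{x\ge0,\ y\ge0\}$
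and the identity to the rest. This identifies $C_n$ with ${\mathbb R}^2$, and its
affine charts become $(x,y)$ off $L$ and $(x+n\max(y,0),\,y)$ near $L\setminus\{0\}$.
These are exactly the charts (\ref{eq:atlas}). $\square$

\vspace{0.3cm}
Continue $I$ once anticlockwise around $0$, starting from $\{j<0\}$. By
(\ref{eq:atlas}) it becomes $I+nj$ on crossing $\ell$, and it does not change again.
We obtain:

\begin{cor}
\label{cor:monodromy}
The monodromy around $N$ is
$$
\begin{pmatrix} I\\ j\end{pmatrix}\longmapsto
\begin{pmatrix} 1&n\\ 0&1\end{pmatrix}\begin{pmatrix} I\\ j\end{pmatrix}.
$$
The same matrix acts on the basis of the first homology of a Liouville torus given by
the orbits of $X_{I\circ{\bf F}}$ and $X_J$. In particular, the monodromy is
nontrivial.
\end{cor}

\section{Examples and remarks}
\label{section:remarks}

1. {\it Champagne bottle} (cf. \cite{Bates}). Let $H=\frac12|p|^2-|q|^2+|q|^4$ on
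$T^*{\mathbb R}^2$, and let $J$ be the angular momentum. Here $n=1$, and $I$ is the
radial action. Lemma \ref{lem:corner} says that for small $h>0$ this elliptic integral
has the form $({\rm smooth})-\frac12|j|$ near $j=0$.

2. {\it Proofs based on the shape of the leaf}. The monodromy was found for $n=1$ by
Lerman and Umanskii \cite{LU} and Zou \cite{Zou}, and for all $n$ by Matveev
\cite{Matveev} and Zung \cite{Zung1}. In \cite{Zung1} it is computed in a holomorphic
model, to which the general case is reduced by a topological classification. We
neither use nor reprove that classification. V\~u Ng\d{o}c \cite{VN1,VN2} computes the
periods directly from Eliasson's normal form, whose proof is a paper in itself
\cite{VW}. Above, only the periodic Hamiltonian $J$ is put in normal form. The
contributions of the singular points are added as measures, so the way in which the
leaf joins these points plays no role.

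3. {\it Proofs based on the circle action}. Besides the argument of \cite{Zung2} with
the Duistermaat-Heckman formula \cite{DH}, there are computations by Chern numbers
\cite{EM}, by Morse theory \cite{MBE}, and by residues of rotation forms \cite{EGMS}.
These three start from a circle action, so in the present setting they come on top of
Propositions \ref{prop:local} and \ref{prop:action} or an equivalent. They yield the
matrix of Corollary \ref{cor:monodromy}. For Proposition \ref{prop:main} one must
also know that the affine monodromy has no translation part and that the action is
continuous at the vertex. In \cite{VN3} these two facts are deduced from the exactness
of $\omega$ near the leaf and from the logarithmic asymptotics of \cite{VN2}. Here all
three come from formula (\ref{eq:ball}).

4. {\it Origin of the tools}. The integral (\ref{eq:ball}) is the familiar density of
a linear circle action, which underlies the jump formula of Guillemin, Lerman and
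Sternberg \cite{GLS}. Rescaling to the quadratic part, as in Proposition
\ref{prop:local}, is the usual device in proofs of Lyapunov's center theorem; for its
use with integrable singularities see \cite[Appendix B]{KO}.

\end{document}
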